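\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\id{\operatorname{id}}
\newcommand\diag{\operatorname{diag}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\K{\mathcal{K}}
\newcommand\KL{\mathcal{KL}}
\newcommand\Ki{\mathcal K_\infty}
\newcommand\V{\mathcal V}
\newcommand\nm[1]{\|#1\|_\infty}
\newcommand\mx[1]{|#1|_{\max}}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Exact Scope of Relaxed ISS Small-Gain Theorems\\ for Discrete-Time Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relaxed small-gain theorems deduce input-to-state stability (ISS) of a discrete-time network from gain estimates over a fixed number of steps, the horizon. Their conditions are known to be necessary for exponentially ISS networks and under related decay hypotheses. We show that they are not necessary in general: in every dimension $n\ge2$ there is a smooth ISS network that violates them for every horizon, every choice of local functions and every change of coordinates. We then prove a relaxed small-gain theorem in which the horizon depends on the sublevel set. It is necessary and sufficient for ISS, without assumptions on the decay rate and without continuity. Finally, we determine exactly which decay bounds guarantee a constant horizon and which horizons they guarantee, and we give sharp bounds on the growth of the horizon otherwise.
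\end{abstract}

\begingroup
\small \textbf{Keywords:}
input-to-state stability, small-gain conditions, converse theorems, finite-step Lyapunov functions, discrete-time systems
\endgroup

\section{Introduction}\label{sec:intro}

A common way to analyze a large-scale system is to attach a scalar function to each component and to bound the interaction of these functions by gains. For nonlinear systems this approach rests on input-to-state stability (ISS), see \cite{Son89} and, for discrete time, \cite{JW01}. ISS small-gain theorems were obtained for two components in \cite{JTP94,JW01} and for general networks in \cite{DRW07,DRW10}. They apply only if every component is ISS on its own.

Finite-step Lyapunov functions, which go back to \cite{AP98} and were developed for discrete time in \cite{GGLW14}, remove this restriction. The gain estimates are then imposed on the interconnected system after $M$ steps, so that the components have time to stabilize each other. We call $M$ the \emph{horizon}. Such relaxed small-gain theorems were proved for systems without inputs in \cite{GL15,GLW15}, and for ISS by Geiselhart and Wirth \cite[Theorems~5.1 and~5.4]{GW16}. The latter authors also proved a converse for exponentially ISS (expISS) systems \cite[Theorem~5.9]{GW16}.

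The closest later work is that of Noroozi, Geiselhart, Gr\"une, R\"uffer and Wirth \cite{NGGRW18}. For continuous data they show that the plain small-gain condition suffices, also for ISS with respect to closed sets. They extend the converse beyond expISS under an additional decay hypothesis, as was done in \cite{GLW15} without inputs. Infinite networks are treated in \cite{NMW20}, with a converse in the exponential case, and fixed-time ISS is treated in \cite{RP26}. These results leave the question whether \emph{every} ISS network satisfies the relaxed small-gain conditions.

The purpose of this paper is to answer this question and to give a relaxed small-gain theorem that covers all ISS networks. The conditions of \cite{GW16,NGGRW18} ask for one horizon that serves all sublevel sets. We exchange the two quantifiers and ask, for each sublevel set, for some horizon. The resulting condition is equivalent to ISS (Theorem~\ref{thm:main}). Although the horizons may be unbounded, no estimate on the states between the sampling times is needed beyond the one-step bound already used in \cite{GW16}.

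The exchange cannot be avoided. To make this precise we fix a $\KL$-function $\beta$, consider all networks of $N\ge 2$ components whose transients are bounded by $\beta$ in the Euclidean norm, and compute from $\beta$ a sequence of functions $b_k\le\beta(\cdot,k)$ by an explicit recursion. Theorems~\ref{thm:horizon} and~\ref{thm:range} give the following necessary and sufficient conditions.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
every continuous network in the class has & the horizon $M$ & some constant horizon\\ \hline
in the given coordinates & $b_M<\id/\sqrt N$ & $\exists\,M,\ \theta<1:\ b_M\le\theta\id$\\
in suitable coordinates & $b_M\le\id$ & $\exists\,M:\ b_M\le\id$
\end{tabular}
\end{center}
The sufficiency statements in the first row follow the argument of \cite{GLW15,GW16,NGGRW18}. The main point is necessity, for which all local functions, including discontinuous ones, have to be excluded. Theorem~\ref{thm:growth} shows that the level-dependent horizons that we construct are sharp for each class. As a by-product, the theorem of Gr\"une, Sontag and Wirth \cite{GSW99} that asymptotic stability of differential equations becomes exponential in suitable coordinates has no analogue for smooth maps in dimension $n\ge2$.

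Decrease times that vary with the state have been used before for single systems in continuous time. They appear in \cite{Kar12} together with a bound on the overshoot, and in \cite{SPM26}, where norms are shown to certify practical stability on compact sets. For limitations of max-separable Lyapunov functions of monotone systems we refer to \cite{DIRR15}.

The paper is organized as follows. Sections~\ref{sec:prel} and~\ref{sec:prob} contain the preliminaries and the problem statement. Section~\ref{sec:lyap} proves a Lyapunov theorem with level-dependent horizon. The main results are in Section~\ref{sec:sgt}, and Section~\ref{sec:ex} gives two examples. The extremal systems are constructed in the appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}

We let $0\in\N$ and $\R_+=[0,\infty)$. Inequalities between vectors are componentwise. The Euclidean norm is $|\cdot|$, and $\nm u=\sup_k|u(k)|$. All inputs are bounded sequences.

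Throughout, $\R^n=\R^{n_1}\times\dots\times\R^{n_N}$ with $N\ge2$ and $n_i\ge1$. We write $\pi_i(\xi)=\xi_i$ for the $i$th block and $\mx\xi=\max_i|\xi_i|$, so that $\mx\xi\le|\xi|\le\sqrt N\mx\xi$. For $a>0$ let
\[
B_a=\{\xi:|\xi|\le a\},\qquad S_a=\{\xi:|\xi|=a\},\qquad Q_a=\{\xi:\mx\xi\le a\}.
\]
For each $i$ we fix a unit vector $e_i\in\R^n$ that vanishes outside the $i$th block.

A function $\R_+\to\R_+$ is of class $\K$ if it is continuous, strictly increasing and zero at zero, and of class $\Ki$ if it is also unbounded. A continuous $\beta:\R_+^2\to\R_+$ is of class $\KL$ if $\beta(\cdot,t)\in\K$ and $\beta(r,\cdot)$ is nonincreasing with limit zero. We write $\alpha<\alpha'$ if $\alpha(r)<\alpha'(r)$ for all $r>0$. Powers of maps denote iterates. A function $V$ is \emph{proper and positive definite} if $\alpha_1(|\xi|)\le V(\xi)\le\alpha_2(|\xi|)$ for some $\alpha_1,\alpha_2\in\Ki$. It need not be continuous.

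\subsection{Small-gain conditions}

Gains $\gamma_{ij}\in\Ki\cup\{0\}$ define a map $\Gamma:\R^N_+\to\R^N_+$ by $[\Gamma(s)]_i=\max_j\gamma_{ij}(s_j)$. The \emph{small-gain condition} is
\begin{equation}\label{eq:sgc}
\Gamma(s)\not\ge s\qquad\text{for all }s\in\R^N_+\setminus\{0\}.
\end{equation}
It clearly holds if all $\gamma_{ij}<\id$. By \cite[Theorem~5.2(iii)]{DRW10}, see also \cite[Theorem~5.5]{Ruf10}, condition \eqref{eq:sgc} implies the existence of an \emph{$\Omega$-path}, that is, of $\sigma\in\Ki^N$ with
\begin{equation}\label{eq:path}
[\Gamma(\sigma(r))]_i<\sigma_i(r)\qquad\text{for all $i$ and all }r>0.
\end{equation}

\section{Problem statement}\label{sec:prob}

We study the system
\begin{equation}\label{eq:sys}
x(k+1)=G(x(k),u(k)),\qquad G:\R^n\times\R^m\to\R^n,
\end{equation}
as an interconnection of the blocks $x_1,\dots,x_N$. Its solutions are denoted by $x(k,\xi,u)$, or briefly $x(k)$. The system is called continuous if $G$ is. Following \cite{GW16}, $G$ is \emph{globally $\K$-bounded} if $|G(\xi,\mu)|\le\omega_1(|\xi|)+\omega_2(|\mu|)$ for some $\omega_1,\omega_2\in\K$.

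\begin{definition}
System \eqref{eq:sys} is \emph{ISS} if there are $\beta\in\KL$ and $\gamma\in\K$ such that, for all $\xi$, $u$ and $k$,
\begin{equation}\label{eq:iss}
|x(k,\xi,u)|\le\max\{\beta(|\xi|,k),\gamma(\nm u)\}.
\end{equation}
It is \emph{expISS} if one can take $\beta(r,t)=C\kappa^tr$ with $C\ge1$ and $\kappa\in(0,1)$.
\end{definition}

A sum in place of the maximum defines the same two properties. Taking $k=1$ shows that ISS implies global $\K$-boundedness.

\begin{definition}\label{def:cert}
A \emph{certificate} for \eqref{eq:sys} consists of proper and positive definite functions $\V_i:\R^{n_i}\to\R_+$, gains $\gamma_{ij}$ satisfying \eqref{eq:sgc}, functions $\gamma_{iu}\in\K\cup\{0\}$, and a \emph{horizon} $M:(0,\infty)^N\to\N\setminus\{0\}$ such that for all $s\in(0,\infty)^N$ and all $\xi$, $u$, $i$,
\begin{equation}\label{eq:cert}
\V_j(\xi_j)\le s_j\ \ \forall j\quad\Longrightarrow\quad
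\V_i\big(x_i(M(s),\xi,u)\big)\le\max\big\{[\Gamma(s)]_i,\gamma_{iu}(\nm u)\big\}.
\end{equation}
\end{definition}

No regularity of $M(\cdot)$ is required. If $M$ is constant then, as $\Gamma$ is monotone and continuous, \eqref{eq:cert} is equivalent to
\[
\V_i(x_i(M,\xi,u))\le\max\Big\{\max_j\gamma_{ij}(\V_j(\xi_j)),\gamma_{iu}(\nm u)\Big\}.
\]
This is the estimate assumed in \cite[Theorem~5.1]{GW16} and in \cite{NGGRW18}. The question from the introduction is therefore whether every ISS system has a certificate with constant horizon.

Since Definition~\ref{def:cert} depends on the coordinates, we also study a weaker form of this question. A \emph{change of coordinates} is a homeomorphism $T$ of $\R^n$ with $T(0)=0$. A certificate \emph{in the coordinates $T$} is a certificate for $z(k+1)=T(G(T^{-1}(z(k)),u(k)))$. The map $T$ may mix the blocks arbitrarily.

\section{A Lyapunov theorem with level-dependent horizon}\label{sec:lyap}

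For a constant horizon, global $\K$-boundedness directly controls the states between the sampling times \cite[Theorem~4.1]{GW16}. That bound is not uniform if the horizon tends to infinity near the origin. We obtain stability instead by applying the horizon of a \emph{larger} sublevel set to small states.

\begin{theorem}\label{thm:lyap}
Let $G$ be globally $\K$-bounded, $V:\R^n\to\R_+$ proper and positive definite, $\eta\in\Ki$, and $\rho$ continuous on $(0,\infty)$ with $0<\rho(r)<r$. Suppose that for each $r>0$ there is an integer $h(r)\ge1$ such that, for all $\xi$ and $u$,
\begin{equation}\label{eq:lyap}
V(\xi)\le r\quad\Longrightarrow\quad V(x(h(r),\xi,u))\le\max\{\rho(r),\eta(\nm u)\}.
\end{equation}
Then system \eqref{eq:sys} is ISS.
\end{theorem}

As in \cite{SW96}, we combine uniform stability with a uniform asymptotic gain.

\begin{proof}
Write $v(k)=V(x(k,\xi,u))$ and $w=\eta(\nm u)$. Shifting an input does not increase its norm, so all estimates may be started at any time. By global $\K$-boundedness there is $\vartheta\in\Ki$, $\vartheta\ge\id$, with $V(G(\xi,\mu))\le\vartheta(\max\{V(\xi),\eta(|\mu|)\})$. Hence
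\begin{equation}\label{eq:growth}
\max\{v(k+l),w\}\le\vartheta^l(\max\{v(k),w\})\qquad(k,l\in\N).
\end{equation}
Repeated use of \eqref{eq:lyap} gives, for $r>0$,
\begin{equation}\label{eq:inv}
\max\{v(k),w\}\le r\quad\Longrightarrow\quad v(k+lh(r))\le r\quad\text{for all }l\in\N.
\end{equation}

\emph{Step 1: uniform stability.} Let $\psi_0(t)$ be the supremum of $v(k)$ over all $k$ and all solutions with $\max\{v(0),w\}\le t$. By \eqref{eq:inv} and \eqref{eq:growth}, $\psi_0(r)\le\vartheta^{h(r)}(r)<\infty$ for every $r>0$.

Given $r>0$, choose $t>0$ with $\vartheta^{h(r)}(t)\le r$. If $\max\{v(0),w\}\le t$, then $w$ and $v(0),\dots,v(h(r)-1)$ are at most $r$ by \eqref{eq:growth}. Applying \eqref{eq:inv} at each of these times gives $v(k)\le r$ for all $k$. Thus $\psi_0(t)\to0$ as $t\to0$. Since $\psi_0$ is also finite and nondecreasing, it has a majorant $\psi\in\Ki$, and
\begin{equation}\label{eq:ugs}
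v(k)\le\psi(\max\{v(k'),w\})\qquad\text{whenever }k\ge k'.
\end{equation}

\emph{Step 2: uniform asymptotic gain.} Let $R>0$ and put $r_0=R$, $t_0=0$, $r_{l+1}=\rho(r_l)$ and $t_{l+1}=t_l+h(r_l)$. Then $r_l\to0$, because $\rho$ is continuous and $\rho<\id$. Let $v(0)\le R$. If $v(t_p)\le r_p$, then \eqref{eq:lyap} gives $v(t_{p+1})\le r_{p+1}$ or $v(t_{p+1})\le w$. So for each $l$ there is $p\le l$ with $v(t_p)\le\max\{r_l,w\}$. By \eqref{eq:ugs},
\begin{equation}\label{eq:uag}
v(k)\le\max\{\psi(r_l),\psi(w)\}\qquad\text{for all }k\ge t_l.
\end{equation}

\emph{Step 3: the $\KL$-estimate.} For $R\ge0$ and $\tau\in\R$ let $\varphi(R,\tau)$ be the supremum of those values $v(k)$ for which $v(0)\le R$, $k\ge\tau$ and $v(k)>\psi(w)$, with $\sup\emptyset=0$. This function is nondecreasing in $R$ and nonincreasing in $\tau$. It is at most $\psi(R)$ by \eqref{eq:ugs}, and it tends to zero as $\tau\to\infty$ by \eqref{eq:uag}. Therefore
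\[
\beta_0(R,t)=Re^{-t}+\int_1^2\!\!\int_{t-1}^t\varphi(qR,\tau)\,d\tau\,dq
\]
is a $\KL$-function with $\beta_0\ge\varphi$. Thus $v(k)\le\max\{\beta_0(v(0),k),\psi(w)\}$, and the bounds on $V$ yield \eqref{eq:iss}.
\end{proof}

\begin{remark}
It matters that one horizon serves the whole sublevel set. Let $G(\xi,\mu)=2\xi$ for $|\xi|<1$ and $G(\xi,\mu)=0$ otherwise. This map is globally $\K$-bounded and each solution vanishes after a time depending on $\xi$, but the origin is unstable.
\end{remark}

\section{Relaxed ISS small-gain theorems}\label{sec:sgt}

\subsection{A necessary and sufficient condition for ISS}

\begin{theorem}\label{thm:main}
For system \eqref{eq:sys} the following are equivalent.
\begin{enumerate}
\item The system is ISS.
\item $G$ is globally $\K$-bounded and there is a certificate.
\item $G$ is globally $\K$-bounded, and for all proper and positive definite $\V_1,\dots,\V_N$ and all $\theta\in(0,1)$ there is a certificate with these functions and with $\gamma_{ij}=\theta\id$.
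\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii). Let \eqref{eq:iss} hold, and let $\alpha_1,\alpha_2\in\Ki$ be common bounds for the $\V_i$. Given $s$, put $\bar s=\max_js_j$ and choose $M(s)\ge1$ with
\[
\alpha_2\big(\beta(\sqrt N\alpha_1^{-1}(\bar s),M(s))\big)\le\theta\bar s.
\]
The premise of \eqref{eq:cert} implies $|\xi|\le\sqrt N\alpha_1^{-1}(\bar s)$, so its conclusion holds with $\gamma_{iu}=\alpha_2\circ\gamma$.

(iii)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(i). Take $\sigma$ as in \eqref{eq:path} and, as in \cite{DRW10}, let $V(\xi)=\max_i\sigma_i^{-1}(\V_i(\xi_i))$. This function is proper and positive definite, and $V(\xi)\le r$ means that $\V_j(\xi_j)\le\sigma_j(r)$ for all $j$. Hence \eqref{eq:cert} with $s=\sigma(r)$ gives \eqref{eq:lyap} with
\[
h(r)=M(\sigma(r)),\qquad \rho(r)=\max\Big\{\frac r2,\ \max_i\sigma_i^{-1}\big([\Gamma(\sigma(r))]_i\big)\Big\}<r,
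\]
and any $\eta\in\Ki$ that majorizes all $\sigma_i^{-1}\circ\gamma_{iu}$. Theorem~\ref{thm:lyap} applies.
\end{proof}

The case in which the input enters additively is a consequence.

\begin{corollary}\label{cor:sum}
System \eqref{eq:sys} is ISS if and only if $G$ is globally $\K$-bounded and there are data as in Definition~\ref{def:cert} such that \eqref{eq:cert} holds with a sum in place of the maximum, and $D\circ\Gamma$ satisfies \eqref{eq:sgc} for some $D=\diag(\id+\delta_i)$ with $\delta_i\in\Ki$.
\end{corollary}

\begin{proof}
For $p,q\ge0$ we have $p+q\le\max\{p+\delta_i(p),\,q+\delta_i^{-1}(q)\}$. The data thus give a certificate with gains $(\id+\delta_i)\circ\gamma_{ij}$ and $(\id+\delta_i^{-1})\circ\gamma_{iu}$. For the converse use Theorem~\ref{thm:main}(iii) with $\theta=\frac12$, and take $\delta_i=\frac12\id$.
\end{proof}

\begin{remark}
For constant $M$ these results contain the ISS conclusions of \cite[Theorems~5.1 and~5.4]{GW16}, without the hypotheses on the $\Omega$-path made there. The proofs use neither compactness nor continuity of $G$ or $\V_i$. They remain valid if $|\xi_i|$ is replaced by a measurement function in the sense of \cite{NGGRW18}, and $|\xi|$ by the Euclidean norm of the vector of these $N$ values. Moreover, (ii)$\Rightarrow$(i) holds for any continuous $\Gamma$ that has an $\Omega$-path, and \eqref{eq:cert} is needed only along that path.
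\end{remark}

\subsection{The exact range of constant horizons}

Fix $\beta\in\KL$ with $\beta(r,0)\ge r$. Let $\Sigma(\beta)$ be the class of systems \eqref{eq:sys} that satisfy \eqref{eq:iss} with this $\beta$ and some $\gamma\in\K$. Since \eqref{eq:iss} can be restarted at intermediate times, the relevant decay bound is not $\beta$ but
\begin{equation}\label{eq:b}
b_0(r)=r,\qquad b_k(r)=\min_{0\le p<k}\beta(b_p(r),k-p)\quad(k\ge1).
\end{equation}
Each $b_k$ is of class $\K$, and $b_k\le\beta(\cdot,k)$.

\begin{lemma}\label{lem:b}
We have $b_{k+l}\le b_l\circ b_k$ for all $k,l\in\N$. For each system in $\Sigma(\beta)$ there is $\gamma_*\in\K$ such that, for all $\xi$, $u$ and $k$,
\begin{equation}\label{eq:best}
|x(k,\xi,u)|\le\max\{b_k(|\xi|),\gamma_*(\nm u)\}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is trivial for $l=0$, and by induction on $l$,
\[
b_{k+l}(r)\le\min_{p<l}\beta(b_{k+p}(r),l-p)\le\min_{p<l}\beta(b_p(b_k(r)),l-p)=b_l(b_k(r)).
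\]
Put $\gamma_*=\beta(\gamma(\cdot),0)\ge\gamma$. If $|x(p)|\le\gamma(\nm u)$ for some $p\le k$, then \eqref{eq:iss}, started at time $p$, gives $|x(k)|\le\gamma_*(\nm u)$. Otherwise \eqref{eq:iss} gives $|x(l)|\le\beta(|x(p)|,l-p)$ for all $p<l\le k$, and $|x(k)|\le b_k(|\xi|)$ follows by induction.
\end{proof}

Our lower bounds rest on the next lemma. Given a certificate and a bounded set $K\subset\R^n$ with $\pi_i(K)\not\subset\{0\}$ for all $i$, define the \emph{level of $K$}, $s(K)\in(0,\infty)^N$, by $s_i(K)=\sup_{\xi\in K}\V_i(\xi_i)$. Write $F=G(\cdot,0)$.

\begin{lemma}\label{lem:obs}
Let $k\ge1$ and $a>0$.
\begin{enumerate}
\item If $K$ is as above and $\pi_i(K)\subset\pi_i(F^k(K))$ for all $i$, then every certificate has $M(s(K))\ne k$.
\item If $S_a\subset F^k(Q_a)$, then every certificate has $M(s(Q_a))\ne k$.
\item If $S_a\subset F^k(B_a)$, then there is no certificate with constant horizon $k$ in any coordinates.
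\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $M(s)=k$ for $s=s(K)$. Each $\xi\in K$ satisfies the premise of \eqref{eq:cert}. Taking $u=0$ we find $\V_i\le[\Gamma(s)]_i$ on $\pi_i(F^k(K))$, hence on $\pi_i(K)$. Thus $s\le\Gamma(s)$, contrary to \eqref{eq:sgc}.

(ii) Since $N\ge2$, both $\pi_i(S_a)$ and $\pi_i(Q_a)$ are the closed ball of radius $a$ in $\R^{n_i}$. Apply (i).

(iii) Let $T$ be a change of coordinates and $K=T(B_a)$, a compact neighborhood of $0$. Fix $z\in K$, an index $i$, and $j\ne i$. The curve $t\mapsto T^{-1}(z+te_j)$, $t\ge 0$, starts in $B_a$ and leaves $B_a$, because $K$ is bounded. So it meets $S_a$. As $\pi_i(z+te_j)=z_i$, we obtain
\[
\pi_i(K)\subset\pi_i(T(S_a))\subset\pi_i\big((T\circ F\circ T^{-1})^k(K)\big).
\]
Apply (i) to the transformed system.
\end{proof}

We first fix the horizon. In the proofs, a map $F:\R^n\to\R^n$ is identified with the system $G(\xi,\mu)=F(\xi)$.

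\begin{theorem}\label{thm:horizon}
Let $M\ge1$ be an integer.
\begin{enumerate}
\item Every system in $\Sigma(\beta)$ has a certificate with constant horizon $M$ if and only if $b_M<\id/\sqrt N$. If this condition fails, there is a continuous counterexample.
\item Every continuous system in $\Sigma(\beta)$ has a certificate with constant horizon $M$ in suitable coordinates if and only if $b_M\le\id$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $b_M<\id/\sqrt N$, then by \eqref{eq:best} a certificate is given by $\V_i=|\cdot|$, $\gamma_{iu}=\gamma_*$ and $\gamma_{ij}(r)=\max\{b_M(\sqrt Nr),r/2\}<r$. If instead $b_M(\sqrt Na)\ge a$ for some $a>0$, Lemma~\ref{lem:rays} provides a continuous $F\in\Sigma(\beta)$ and a finite set $K$ to which Lemma~\ref{lem:obs}(i) applies with $k=M$.

(ii) If $b_M(a)>a$ for some $a$, Lemma~\ref{lem:chains} with $c=1$ provides a continuous $F\in\Sigma(\beta)$ with $S_a\subset F^M(B_a)$, and Lemma~\ref{lem:obs}(iii) applies.

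Now let $b_M\le\id$ and let $G\in\Sigma(\beta)$ be continuous. By \cite[Theorem~1]{JW01}, a continuous ISS system admits a smooth $U:\R^n\to\R_+$, $\alpha_1,\alpha_2,\alpha_3\in\Ki$ and $\alpha_u\in\K$ with
\[
\alpha_1(|\xi|)\le U(\xi)\le\alpha_2(|\xi|),\qquad U(G(\xi,\mu))-U(\xi)\le-\alpha_3(|\xi|)+\alpha_u(|\mu|).
\]
Put
\[
\psi(r)=\int_0^r\Big(1+\max_{|y|=t}|\nabla U(y)|\Big)dt,\qquad W(\xi)=\psi(|\xi|)+U(\xi).
\]
Then $|\xi|\le W(\xi)\le\alpha_4(|\xi|)$ with $\alpha_4=\psi+\alpha_2$, and $W$ is strictly increasing along each ray from the origin. Define $T(\xi)=W(\xi)\,\xi/\mx\xi$ and $T(0)=0$. This map is continuous and proper, and it maps each ray bijectively onto itself. So it is a change of coordinates, and $\mx{T(\xi)}=W(\xi)$.

Let $\chi(t)=\max\{\gamma_*(t),\alpha_3^{-1}(2M\alpha_u(t))\}$. If $|\xi|<\chi(\nm u)$, then \eqref{eq:best} gives $W(x(M))\le\alpha_4(\chi(\nm u))$. If $|\xi|\ge\chi(\nm u)$, then \eqref{eq:best} gives $|x(M)|\le|\xi|$, and summing the inequality for $U$ over $M$ steps yields
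\[
W(x(M))\le W(\xi)-\alpha_3(|\xi|)+M\alpha_u(\nm u)\le W(\xi)-\zeta(W(\xi)),\qquad\zeta=\tfrac12\alpha_3\circ\alpha_4^{-1}.
\]
The function $\rho(r)=\frac12\big(r+\max_{0\le t\le r}(t-\zeta(t))\big)$ is of class $\Ki$ and satisfies $\id-\zeta\le\rho<\id$. In the coordinates $T$ we therefore have a certificate with horizon $M$, $\V_i=|\cdot|$, $\gamma_{ij}=\rho$ and $\gamma_{iu}=\alpha_4\circ\chi$.
\end{proof}

For $\beta(r,t)=C\kappa^tr$ we have $b_k(r)=C\kappa^kr$ for $k\ge1$. So in the converse theorem for expISS systems with constants $C,\kappa$, the horizons that work for the whole class are exactly those with $\sqrt N\,C\kappa^M<1$.

Next we allow the constant horizon to depend on the system.

\begin{theorem}\label{thm:range}
\begin{enumerate}
\item Every system in $\Sigma(\beta)$ has a certificate with some constant horizon if and only if $b_M\le\theta\id$ for some $M\ge1$ and $\theta<1$. If this condition fails, there is a continuous counterexample.
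\item Every continuous system in $\Sigma(\beta)$ has a certificate with some constant horizon in suitable coordinates if and only if $b_M\le\id$ for some $M\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $b_M\le\theta\id$, then $b_{lM}\le\theta^l\id<\id/\sqrt N$ for large $l$ by Lemma~\ref{lem:b}. Hence sufficiency follows from Theorem~\ref{thm:horizon} in both cases.

Suppose the condition fails, and let $c=\sqrt N$ in case (i) and $c=1$ in case (ii). For each $M\ge1$ the inequality $b_M\le\id/c$ is false, so there is $a_M>0$ with $b_M(ca_M)>a_M$. If $a_M\in[t_1,t_2]\subset(0,\infty)$, then $\beta(ct_2,M)>t_1$, which is possible for only finitely many $M$. Thus Lemma~\ref{lem:chains} applies to the pairs $(a_M,M)$. It gives a single continuous $F\in\Sigma(\beta)$ such that, for all $M$, $S_{a_M}\subset F^M(Q_{a_M})$ in case (i) and $S_{a_M}\subset F^M(B_{a_M})$ in case (ii). Lemma~\ref{lem:obs} excludes every constant horizon.
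\end{proof}

By (i), a decay bound guarantees a constant horizon only if it forces the $M$-step iteration to be expISS for some $M$. In this sense the restriction to exponential decay in \cite{GW16} cannot be removed.

\subsection{Sharp growth of the horizon}

For $a>0$ and $\theta\in(0,1]$ let
\[
H_\theta(a)=\min\{k\ge1:b_k(\sqrt Na)\le\theta a\},
\]
which is finite because $b_k\le\beta(\cdot,k)$.

\begin{theorem}\label{thm:growth}
\begin{enumerate}
\item For each $\theta\in(0,1)$, every system in $\Sigma(\beta)$ has a certificate with $\V_i=|\cdot|$, $\gamma_{ij}=\theta\id$ and $M(s)=H_\theta(\max_js_j)$. In particular, $M(s(Q_a))=H_\theta(a)$.
\item Let $A\subset(0,\infty)$ have no accumulation point in $(0,\infty)$. There is a continuous system in $\Sigma(\beta)$ for which every certificate satisfies $M(s(Q_a))\ge H_1(a)$ for all $a\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
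Part (i) is immediate from \eqref{eq:best}. For (ii), apply Lemma~\ref{lem:chains} with $c=\sqrt N$ to all pairs $(a,k)$ with $a\in A$ and $1\le k<H_1(a)$, and use Lemma~\ref{lem:obs}(ii).
\end{proof}

The two bounds agree: for fixed $a$ we have $H_\theta(a)=H_1(a)$ for all $\theta$ close to $1$, except in the borderline case $b_{H_1(a)}(\sqrt Na)=a$.

\begin{remark}
Lemma~\ref{lem:obs} uses only $u=0$ and \eqref{eq:sgc}. The negative statements in Theorems~\ref{thm:horizon}, \ref{thm:range} and~\ref{thm:growth} therefore persist if the input enters additively, or if $\Gamma$ is any monotone map satisfying \eqref{eq:sgc}, for example a sum of gains.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{A rational network without a constant horizon}

Let $N=n=m=2$ and
\begin{equation}\label{eq:ex}
x(k+1)=\frac{Rx(k)}{1+|x(k)|^2}+u(k),\qquad R=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix}.
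\end{equation}
With $q=\sqrt{1+r^2}$ we have
\[
\frac rq-\frac r{q^2}=\frac{r^3}{q^2(q+1)}\ge\frac12\Big(\frac r{q^2}\Big)^3.
\]
Comparing $|\mu|$ with the left-hand side at $r=|\xi|$ shows that
\[
|G(\xi,\mu)|\le\max\Big\{\frac{|\xi|}{\sqrt{1+|\xi|^2}},\gamma(|\mu|)\Big\},\qquad\gamma(t)=t+(2t)^{1/3}.
\]
By iteration, \eqref{eq:ex} belongs to $\Sigma(\beta)$ for $\beta(r,t)=r/\sqrt{1+tr^2}$. Here $b_k=\beta(\cdot,k)$, so Theorem~\ref{thm:growth}(i) gives the certificate
\[
\V_i=|\cdot|,\qquad\gamma_{ij}=\sqrt{2/3}\,\id,\qquad\gamma_{iu}=\gamma,\qquad M(s)=\big\lceil\max\{s_1,s_2\}^{-2}\big\rceil.
\]

We claim that \eqref{eq:ex} has no certificate with a constant horizon $M$. Suppose it has one, and let $\sigma$ be an $\Omega$-path. For $r>0$ put $A_i=\{y\in\R:\V_i(y)\le\sigma_i(r)\}$. Then $F^M(A_1\times A_2)\subset A_1\times A_2$. Each $A_i$ is a neighborhood of $0$, and its diameter $\ell_i>0$ tends to zero as $r\to0$. With $\ell=\ell_1+\ell_2$ we have $F^M(\xi)=R^M\xi+O(\ell^3)$ on $A_1\times A_2$.

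Let $\phi$ be the angle of the rotation $R^M$. The oscillations of the two components of $F^M$ over $A_1\times A_2$ give
\[
\ell_1\ge|\cos\phi|\,\ell_1+|\sin\phi|\,\ell_2-O(\ell^3),\qquad
\ell_2\ge|\sin\phi|\,\ell_1+|\cos\phi|\,\ell_2-O(\ell^3).
\]
Adding, dividing by $\ell$ and letting $r\to0$ yields $|\cos\phi|+|\sin\phi|\le1$. So $\phi$ is a multiple of $\pi/2$, and $(3+4\mathrm i)/5$ is a root of unity. This is false, since its minimal polynomial $5z^2-6z+5$ shows that it is not an algebraic integer.

\subsection{A smooth network without a constant horizon in any coordinates}

By Theorem~\ref{thm:horizon}(ii), system \eqref{eq:ex} has a certificate with $M=1$ in other coordinates. For the following systems even this fails.

\begin{corollary}\label{cor:smooth}
For every $n\ge2$ and $\varepsilon>0$ there is a $C^\infty$ map $F:\R^n\to\R^n$, vanishing near the origin, with
\[
|F^k(\xi)|\le(1+\varepsilon)|\xi|\,e^{-k/(1+|\xi|)}\qquad(\xi\in\R^n,\ k\in\N),
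\]
such that $x(k+1)=F(x(k))$ has no certificate with constant horizon, for any change of coordinates and any splitting into at least two blocks. In particular, no change of coordinates makes this globally asymptotically stable system globally exponentially stable.
\end{corollary}

\begin{proof}
Let $\beta(r,t)=(1+\varepsilon)re^{-t/(1+r)}$. Induction in \eqref{eq:b} shows that $b_k(r)/r\to1+\varepsilon$ as $r\to\infty$, for each $k\ge1$. Choose $a_M\ge M$ with $b_M(a_M)>a_M$, and apply Lemma~\ref{lem:chains} with $c=1$ to the pairs $(a_M,M)$. We obtain a map $F$ with the stated regularity and bound, and with $S_{a_M}\subset F^M(B_{a_M})$ for all $M\ge1$. These inclusions do not involve the splitting, so Lemma~\ref{lem:obs}(iii) gives the first claim. A globally exponentially stable system has a certificate with constant horizon by Theorem~\ref{thm:horizon}(i), which gives the second.
\end{proof}

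\section{Conclusion}

Relaxed small-gain conditions with a constant horizon do not characterize ISS, even for smooth systems and up to a change of coordinates. They do characterize ISS once the horizon may depend on the sublevel set. For each decay bound we have determined when a constant horizon suffices and how fast the horizon must grow otherwise. These thresholds are worst-case statements for the class $\Sigma(\beta)$, and an individual system may admit shorter horizons.

\appendix
\section{Construction of extremal systems}

\subsection{Covering spheres at prescribed times}

\begin{lemma}\label{lem:chains}
Let $c\in\{1,\sqrt N\}$, and put $K_a=B_a$ if $c=1$ and $K_a=Q_a$ if $c=\sqrt N$. Let $(a_j,k_j)$ be finitely or countably many pairs with $a_j>0$, $k_j\ge1$ and $b_{k_j}(ca_j)>a_j$. Assume that each compact subset of $(0,\infty)$ contains $a_j$ for only finitely many $j$. Then there is a continuous $F:\R^n\to\R^n$, of class $C^\infty$ on $\R^n\setminus\{0\}$, such that
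\[
|F^q(\xi)|\le\beta(|\xi|,q)\quad\text{for all }\xi,\,q,\qquad S_{a_j}\subset F^{k_j}(K_{a_j})\quad\text{for all }j.
\]
If $\inf_ja_j>0$, then $F$ vanishes near the origin.
\end{lemma}

For each $j$, the map moves a small ball inside $K_{a_j}$ along a chain of $k_j$ positions and then wraps it around $S_{a_j}$. All points outside the chains are sent to zero.

\begin{proof}
\emph{Step 1: radii.} Let $A$ be the set of all $a_j$. Fix $j$ and omit it from the notation. Choose $r_0\in(0,ca)$ with $b_k(r_0)>a$. For $\theta\in(0,1)$ define $r_l=\theta\min_{p<l}\beta(r_p,l-p)>0$ for $1\le l\le k$. As $\theta\to1$ we have $r_l\to b_l(r_0)$. Fix $\theta$ with $r_k>a$, and then redefine $r_k=a$. Now $r_l<\beta(r_p,l-p)$ for $0\le p<l\le k$.

These are finitely many strict inequalities, and $A$ is closed and discrete in $(0,\infty)$. After perturbing $r_0,\dots,r_{k-1}$ we can thus find $\varepsilon>0$ such that the intervals $I_l=[r_l-\varepsilon,r_l+\varepsilon]$, $l<k$, lie in $(0,\infty)\setminus A$, and
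\begin{equation}\label{eq:radii}
r_0+\varepsilon<ca,\qquad r_l+\varepsilon<\beta(r_p-\varepsilon,l-p)\quad(0\le p<l\le k).
\end{equation}
By \eqref{eq:radii}, every $t\in I_l$ satisfies
\begin{equation}\label{eq:locfin}
t\le\beta(ca,0)\qquad\text{and}\qquad a\le\beta(t,0).
\end{equation}
Consequently each compact subset of $(0,\infty)$ meets only finitely many of the intervals $I_{j,l}$.

\emph{Step 2: directions.} Let $d^*=(e_1+\dots+e_N)/\sqrt N$. Since $r_{j,0}<ca_j$, the point $r_{j,0}d^*$ is interior to $K_{a_j}$. Choose, one at a time, unit vectors $d_{j,l}$, $0\le l<k_j$, and pairwise disjoint closed caps $C_{j,l}\subset S_1$ of positive radius centered at them. We require that no cap contains $d^*$ or $e_1$, and that $r_{j,0}d_{j,0}$ is interior to $K_{a_j}$. This is possible because at each stage the caps already chosen miss a neighborhood of $d^*$.

Let $y_{j,l}=r_{j,l}d_{j,l}$ and $D_{j,l}=y_{j,l}+B_{\delta_j}$. Here $\delta_j\in(0,\varepsilon_j]$ is so small that $D_{j,0}\subset K_{a_j}$ and each $D_{j,l}$ lies in the cone $(0,\infty)\cdot C_{j,l}$. The balls $D_{j,l}$ are pairwise disjoint and locally finite in $\R^n\setminus\{0\}$. They miss the ray $\R_+e_1$ and all spheres $S_a$ with $a\in A$.

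\emph{Step 3: the map.} Let $\chi_j:\R^n\to[0,1]$ be smooth, equal to $1$ on $B_{\delta_j/2}$ and supported in the interior of $B_{\delta_j}$. Let $\Theta_j:\R^n\to S_1$ be smooth, equal to $e_1$ outside $B_{\delta_j/2}$, and such that $\Theta_j(B_{\delta_j/2})=S_1$. To obtain $\Theta_j$, multiply a large multiple of the orthogonal projection onto $e_1^\perp$ by a cutoff function, and compose with the exponential map of the sphere at $e_1$. For $y\in B_{\delta_j}$ define
\[
F(y_{j,l}+y)=\begin{cases}\chi_j(y)\,(y_{j,l+1}+y),&l<k_j-1,\\ a_j\,\chi_j(y)\,\Theta_j(y),&l=k_j-1,\end{cases}
\]
and let $F=0$ outside the balls. By local finiteness $F$ is smooth away from the origin. If $\inf_j a_j>0$, then $F$ vanishes near the origin by \eqref{eq:locfin}. For $y\in B_{\delta_j/2}$ we have $F^{k_j}(y_{j,0}+y)=a_j\Theta_j(y)$, and so $S_{a_j}\subset F^{k_j}(K_{a_j})$.

\emph{Step 4: the estimate.} For $l<k_j-1$, the set $F(D_{j,l})$ lies in $[0,1]\cdot D_{j,l+1}$, which meets no ball other than $D_{j,l+1}$. Since $\Theta_j=e_1$ wherever $\chi_j<1$, the set $F(D_{j,k_j-1})$ lies in $S_{a_j}\cup[0,a_j]e_1$, which meets no ball at all. Hence for $\xi\in D_{j,p}$ and $1\le q\le k_j-p$, \eqref{eq:radii} gives
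\[
|F^q(\xi)|\le r_{j,p+q}+\varepsilon_j<\beta(r_{j,p}-\varepsilon_j,q)\le\beta(|\xi|,q),
\]
and $F^q(\xi)=0$ for larger $q$. The estimate is trivial for $q=0$ and for $\xi$ outside the balls. The case $q=1$ shows that $F$ is continuous at the origin.
\end{proof}

\subsection{The borderline case}

Lemma~\ref{lem:chains} requires a strict inequality. The following construction also covers equality, as needed in Theorem~\ref{thm:horizon}(i).

\begin{lemma}\label{lem:rays}
Let $M\ge1$, $a>0$ and $b_M(\sqrt Na)\ge a$. Let $K$ be the set of the $2^N$ points $a(\pm e_1\pm\dots\pm e_N)$. There is a continuous $F:\R^n\to\R^n$ with $|F^q(\xi)|\le\beta(|\xi|,q)$ for all $\xi,q$ such that $F^M(K)$ contains the $2N$ points $\pm ae_i$. In particular, $\pi_i(K)\subset\pi_i(F^M(K))$ for all $i$.
\end{lemma}

\begin{proof}
Put $R=\sqrt Na$. Since $2N\le2^N$, we can choose pairwise distinct unit vectors $d_{\nu,l}$, $1\le\nu\le2N$, $0\le l\le M$, such that $Rd_{\nu,0}\in K$ and the $d_{\nu,M}$ are the vectors $\pm e_i$. Take pairwise disjoint caps $C_{\nu,l}$ around them, and continuous functions $\chi_{\nu,l}:S_1\to[0,1]$ supported in $C_{\nu,l}$ with $\chi_{\nu,l}(d_{\nu,l})=1$. Let $\lambda_l=1$ for $l<M-1$ and $\lambda_{M-1}=a/b_M(R)\le1$. For $t\ge0$ and $d\in S_1$ define
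\[
F(td)=\sum_{\nu=1}^{2N}\sum_{l=0}^{M-1}\lambda_l\,\chi_{\nu,l}(d)\;b_{l+1}\Big(b_l^{-1}\big(\min\{t,b_l(R)\}\big)\Big)\,d_{\nu,l+1}.
\]
This map is continuous. We have $F^l(Rd_{\nu,0})=b_l(R)d_{\nu,l}$ for $l<M$, and $F^M(Rd_{\nu,0})=ad_{\nu,M}$.

Let $\xi=td$ with $d\in C_{\nu,l}$ and $l<M$; all other points are mapped to zero. Put $r=b_l^{-1}(\min\{t,b_l(R)\})\le R$. By induction on $q$, for $1\le q\le M-l$ the point $F^q(\xi)$ lies on the ray $\R_+d_{\nu,l+q}$ and has norm at most $b_{l+q}(r)$. For larger $q$ it is zero. Finally, $b_{l+q}(r)\le\beta(b_l(r),q)\le\beta(t,q)$ by \eqref{eq:b}.
\end{proof}

\end{document}
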